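\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs, hyperref}
\allowdisplaybreaks

\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Sharp Rates for L\'evy Driven SDEs]{Sharp Rates of Explicit Approximations for L\'evy Driven SDEs with Super-linear Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study L\'evy driven SDEs under a global monotonicity condition. All three coefficients may grow super-linearly, and the drift has a local Lipschitz constant of order $|x|^\chi$. For autonomous equations and all $\chi>0$, $p\geq2$, we give an explicit Euler-type scheme with $n$ uniform steps such that
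$E\sup_t|x_t-x^n_t|^p\leq KE[(x^*)^p\min\{1,(x^*)^\chi/n\}]$,
where $x^*$ is, up to an additive constant, the maximum of $|x_t|$. In general, no method that observes the noise at $n$ fixed times does better. For solutions with $p_0>p$ moments, the optimal exponent of $1/n$ is therefore $\min\{1,(p_0-p)/\chi\}$. For random coefficients, the classical rate $n^{-1}$ holds once $p_0>p+2\chi$. This removes the loss in the exponent and relaxes the moment restrictions in the theorem of Kumar and Sabanis and in its later extensions.
\end{abstract}
\maketitle

\section{Introduction}
We work on a filtered probability space $(\Omega,\mathscr F,\{\mathscr F_t\},P)$ under the usual conditions. It carries an $\R^m$-valued Wiener process $w$ and a Poisson random measure $N$ with a $\sigma$-finite intensity $\nu$ on a mark space $Z$. The compensated measure is $\tilde N$. We study the equation
\begin{equation}\label{eq:sde}
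dx_t=b_t(x_t)dt+\sigma_t(x_t)dw_t+\int_Z\gamma_t(x_t,z)\tilde N(dt,dz),\qquad t\in[0,1],
\end{equation}
in $\R^d$, where $x_0$ is $\mathscr F_0$-measurable. The coefficients may be random. They are jointly measurable, with the predictable $\sigma$-algebra in $(\omega,t)$. We treat $g=(\sigma,\gamma)$ as one element of $\R^{d\times m}\times L^2(\nu;\R^d)$, with $\|g\|^2=|\sigma|^2+\int_Z|\gamma|^2d\nu$, and write $g\,dW$ for the two noise terms together.

\begin{rem}
Inside stochastic integrals, state variables stand for their left limits. This changes the integrands only on a Lebesgue null set of times.
\end{rem}

Let $h=1/n$, $t_k=kh$ and $I_k=[t_k,t_{k+1})$. We consider two schemes of the form
\begin{equation}\label{eq:scheme}
dy_t=b_t(v_t)dt+\hat g_t\,dW_t,\qquad y_0=x_0 .
\end{equation}
\begin{enumerate}
\item[(E)] The \emph{Euler scheme} has $v_t=y_{t_k}$ and $\hat g_t=g_t(y_{t_k})$ on $I_k$.
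\item[(S)] The \emph{sub-stepped scheme} is for autonomous equations and has a parameter $\chi>0$. Divide $I_k$ into $m_k=\lceil(1+|y_{t_k}|)^\chi\rceil$ equal parts. On these parts $v_t$ takes successively the values $v^0=y_{t_k}$, $v^{j+1}=v^j+(h/m_k)b(v^j)$. The noise coefficient on $I_k$ is the average $\hat g_t=n\int_{I_k}g(v_r)dr$.
\end{enumerate}
Given $\beta>0$, let $\vartheta$ be the first grid point at which $|y|>n^{1/\beta}$, with $\vartheta=1$ if there is none. Let $\Pi$ be the projection onto the ball $\{|x|\leq n^{1/\beta}\}$. The approximation of $x$ is
\begin{equation}\label{eq:out}
x^n_t=\Pi(y_{t\wedge\vartheta}).
\end{equation}
Both schemes are explicit. For autonomous equations, their grid values use only the increments of $w$ and $N$ over the $n$ cells $I_k$.

Some modification such as \eqref{eq:out} is necessary, since the moments of the Euler scheme can diverge for super-linear coefficients \cite{HJK}. Suppose that $b$ has a local Lipschitz constant of order $|x|^\chi$ and that the solution has $p_0$ moments. Without jumps, mean-square order $1/2$ is proved for a tamed scheme if $p_0\geq4\chi+2$ \cite{S}, and for a projected scheme if $p_0\geq6\chi+2$ \cite{BIK}. With jumps, a super-linear drift is treated in \cite{DKS}. Kumar and Sabanis \cite[Theorem 2]{KS} allow a super-linear $\sigma$ as well, and prove for tamed schemes that
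\begin{equation}\label{eq:KS}
\sup_{t}E|x_t-x^n_t|^p\leq Kn^{-p/(p+\delta)}\qquad\text{if}\quad \chi p(p+\delta)/\delta\leq p_0 .
\end{equation}
The exponent in \eqref{eq:KS} is at most $1-\chi p/p_0$. Mean-square orders arbitrarily close to $1/2$ were later obtained for super-linear $\gamma$ \cite{CGW,NBKRR}. The recent fully implementable scheme of \cite{DWZ} again has the rate in \eqref{eq:KS}. The benchmark for Lipschitz coefficients is $n^{-1}$, see \cite{BM}. A splitting method for dissipative drifts and heavy-tailed noise is analysed in \cite{AKP}.

In this article the supremum is inside the expectation, $\gamma$ may be super-linear, $\nu$ may be infinite, and the exponent has no loss. The error bound requires no relation between $p$, $p_0$ and $\chi$, and it comes with a matching lower bound. In mean square, order $1/2$ holds for $p_0>\chi+2$, and this threshold cannot be lowered. To my knowledge, the upper bound is new even for $\gamma=0$.

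Several ingredients have precedents. Stopping the Euler scheme is the idea of \cite{LM}; see also \cite{J}. Projection comes from \cite{BIK}, where moment bounds for the scheme are also avoided. Applying monotonicity at the frozen argument of the scheme, and paying with an energy estimate, is familiar for monotone evolution equations \cite{NSV,EKKL}. The lower bound uses conditioning and resampling of the noise, as in \cite{CC,MY}. The gain over earlier work comes from using the dissipation of the equation in place of high moments (Lemmas \ref{lem:b}, \ref{lem:energy} and \ref{lem:sub}).

As for notation, $u\cdot c$ is the inner product, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, and $E_k=E[\,\cdot\,|\mathscr F_{t_k}]$. Constants $K$ and $c$ may change from line to line and never depend on $n$.

\section{Assumptions and Description of Results}
Fix $p\geq2$. For $q\geq2$, $u,c\in\R^d$ and $g=(\sigma,\gamma)$, put $\psi_q(u)=|u|^{q-2}u$ and
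\begin{gather*}
\Phi_q(u,c)=|u+c|^q-|u|^q-q\psi_q(u)\cdot c,\\
J_q(u;g)=\tfrac{q(q-1)}2|u|^{q-2}|\sigma|^2+\int_Z\Phi_q(u,\gamma(z))\nu(dz).
\end{gather*}
The index is omitted when $q=p$. The following conditions hold almost surely for all $t,x,\bar x$, with constants $L,\eta,\chi>0$.

\begin{assumptionA}\label{A1}
$|b_t(0)|+\|g_t(0)\|\leq M$ for a finite $\mathscr F_0$-measurable $M\geq1$.
\end{assumptionA}
\begin{assumptionA}\label{A2}
With $u=x-\bar x$,
\[
p\psi(u)\cdot(b_t(x)-b_t(\bar x))+(1+\eta)J(u;g_t(x)-g_t(\bar x))\leq L|u|^p .
\]
\end{assumptionA}
\begin{assumptionA}\label{A3}
$|b_t(x)-b_t(\bar x)|\leq L(1+|x|+|\bar x|)^\chi|x-\bar x|$.
\end{assumptionA}

For $p=2$, A-\ref{A2} is the usual monotonicity condition, since $J_2(u;g)=\|g\|^2$. By Remark \ref{rem:str} below and \cite[Theorem 1]{GK}, equation \eqref{eq:sde} has a unique solution. We set
\[
\br x=M+|x|,\qquad x^*=\sup_{t\leq1}\br{x_t},\qquad \Theta_{n,\beta}(r)=r^p\min\{1,r^\beta/n\}.
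\]

\begin{thm}\label{thm:upper}
Let A-\ref{A1} to A-\ref{A3} hold, and consider any of the following cases.
\begin{enumerate}[(a)]
\item Scheme {\rm(E)}, non-random $b$, and $\beta=\max\{\chi,2\chi/(1+\chi)\}$. Thus $\beta=\chi$ if $\chi\geq1$.
\item Scheme {\rm(E)}, arbitrary random coefficients, and $\beta=2\chi$.
\item Scheme {\rm(S)}, coefficients and $M$ independent of $(\omega,t)$, and $\beta=\chi$.
\end{enumerate}
Then, for all $n\in\mathbb N$,
\[
E\sup_{t\leq1}|x_t-x^n_t|^p\leq K\,E\,\Theta_{n,\beta}(x^*).
\]
The constant depends only on $p,L,\eta,\chi$ and, in case {\rm(c)}, on $M$.
\end{thm}

Scheme (S) is needed only for $\chi<1$. It evaluates the coefficients at most $Kn\sup_t(1+|x^n_t|)^\chi$ times. By Theorem \ref{thm:upper}, this has expectation $O(n)$ if $\chi\leq p$ and $x^*\in L^p$.

Explicit rates follow from any tail bound on $x^*$. One source of such a bound is the following coercivity condition, a variant of the one in \cite{NBKRR}.

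\begin{assumptionA}\label{A4}
For some $p_0>p$ we have $x_0,M\in L^{p_0}(\Omega)$ and
\[
p_0\psi_{p_0}(x)\cdot b_t(x)+J_{p_0}(x;g_t(x))\leq L\br x^{p_0}.
\]
\end{assumptionA}

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:upper}, suppose that $P(x^*>r)\leq Kr^{-p_0}$ for some $p_0>p$ and all $r>0$. This holds under A-\ref{A4}. Then
\begin{equation}\label{eq:rates}
E\sup_{t\leq1}|x_t-x^n_t|^p\leq K
\begin{cases}
n^{-1},&p_0>p+\beta,\\
n^{-1}\log(n+1),&p_0=p+\beta,\\
n^{-(p_0-p)/\beta},&p_0<p+\beta .
\end{cases}
\end{equation}
\end{cor}

\subsection{Relation to the assumptions of Kumar and Sabanis}
In \cite{KS} one has $p<p_1$, the pair $(b,\sigma)$ is monotone with weight $p_1-1$, and $\gamma$ is globally Lipschitz in $L^2(\nu)$ and $L^p(\nu)$. By \eqref{e1} below, this gives A-\ref{A2} with $1+\eta=(p_1-1)/(p-1)$. Our A-\ref{A3} is their A-9. Their A-1 to A-3 give our A-\ref{A1} and A-\ref{A4}, provided $b_t(0)$ obeys the bound that their B-5 imposes on the scheme. This proviso is automatic for non-random $b$.

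The proof of \eqref{eq:KS} also uses \cite[Lemma 4]{KS} with exponent $p+\delta$, which requires $p+\delta\leq2p_0/(\chi+2)$. Together with the condition in \eqref{eq:KS}, this gives
\[
p_0=\frac{p\,p_0}{p+\delta}+\frac{\delta p_0}{p+\delta}\geq \frac{p(\chi+2)}2+\chi p\geq p+3\chi .
\]
Throughout that range, Corollary \ref{cor} gives the rate $n^{-1}$ for scheme (E), even with random coefficients.

\subsection{Optimality}
Let $\pi$ be a probability measure on $[1,\infty)$ with a finite $p$-th moment. Let $\ell$ be a compound Poisson process with rate $1$ and jump law $\pi$. Let $N'$ be an independent Poisson random measure with intensity $\varpi$ on $[0,\infty)$. Consider $x=(U,V)$, where $U_0=V_0=0$ and
\begin{equation}\label{eq:ex}
\begin{split}
dU_t&=-\Lambda(U_t^+)^{1+\chi}dt+d\ell_t,\\
dV_t&=(U_t^+)^{1+\chi/2}dw_t+\int(U_t-z)^+\tilde N'(dt,dz).
\end{split}
\end{equation}
This is an autonomous equation of the form \eqref{eq:sde}, with $N$ consisting of $N'$ and the jump measure of $\ell$. Define $\mathcal E_n=\inf E|x_1-F|^p$. The infimum is over all deterministic partitions $0=s_0<\dots<s_n=1$ and all $F$ that are measurable with respect to the variables $w_{s_k}$ and $N((0,s_k]\times A)$, where $k\leq n$ and $A\subset Z$ is measurable.

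\begin{thm}\label{thm:lower}
Let $\chi>0$ and $p\geq2$, and let $\Lambda$ be sufficiently large. In both cases below, \eqref{eq:ex} satisfies A-\ref{A1} to A-\ref{A3}.
\begin{enumerate}[(i)]
\item Let $\varpi(dz)=\chi z^{\chi-1}dz$. Then $\mathcal E_n\geq cE\,\Theta_{n,\chi}(x^*)$. If $\pi([r,\infty))=r^{-p_0}$ for $r\geq1$, with $p_0>p$, then $P(x^*>r)\leq Kr^{-p_0}$, and $\mathcal E_n$ has exactly the order in \eqref{eq:rates} with $\beta=\chi$.
\item Let $\varpi$ be the unit mass at $0$. Then $\nu$ is finite, $\gamma$ is globally Lipschitz, and
\[
\mathcal E_n\geq c\Big(n^{-1}+\int r^p\min\{1,r^\chi/n\}^{p/2}\pi(dr)\Big).
\]
\end{enumerate}
\end{thm}

In (ii), fix $p_0,p_1>p$ and take $\pi([r,\infty))=r^{-p_0}(1+\log r)^{-2}$. For large $\Lambda$, the equation then satisfies all the assumptions that \cite[Theorem 2]{KS} places on the coefficients of the SDE, and
\[
\mathcal E_n\geq c\big(n^{-1}+n^{-(p_0-p)/\chi}(1+\log n)^{-2}\big).
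\]
So the exponent $\min\{1,(p_0-p)/\chi\}$ is optimal in that smaller class too.

\begin{rem}
Theorem \ref{thm:lower} shows that Theorem \ref{thm:upper} is sharp in case {\rm(c)} for every $\chi>0$, and in case {\rm(a)} for $\chi\geq1$. I do not prove that $\beta$ is optimal in case {\rm(b)}, or in case {\rm(a)} for $\chi<1$. The lower bound does not cover adaptively chosen meshes.
\end{rem}

\section{Moment Bounds}
We begin with some pointwise inequalities. The Jacobian of $\psi$ is denoted by $\psi'$.

\begin{lem}\label{lem:el}
For $u,\bar u,c\in\R^d$, we have $\Phi(u,c)\geq\frac p2|u|^{p-2}|c|^2$ and
\begin{gather}
K^{-1}(|u|+|c|)^{p-2}|c|^2\leq\Phi(u,c)\leq K(|u|+|c|)^{p-2}|c|^2,\label{e1}\\
|u|\,|\psi(u+c)-\psi(u)-\psi'(u)c|\leq K(|u|+|c|)^{p-2}|c|^2,\label{e2}\\
(|u|\wedge|\bar u|)\,|\psi'(u)-\psi'(\bar u)|\leq K(|u|+|\bar u|)^{p-2}|u-\bar u|.\label{e3}
\end{gather}
Moreover, for every $\theta>0$ there are $\theta'>0$ and $K_\theta$ such that
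\begin{equation}\label{e4}
\begin{split}
J(u;g+f)&\leq(1+\theta)J(u;g)+K_\theta J(u;f),\\
J(u+c;g)&\leq(1+\theta)J(u;g)\qquad\text{if }|c|\leq\theta'|u| .
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The first claim is the tangent line inequality for $r\mapsto r^{p/2}$ at $|u|^2$. By Taylor's formula, $\Phi(u,c)$ is comparable to $|c|^2\int_0^1(1-r)|u+rc|^{p-2}dr$. Homogeneity and compactness then give \eqref{e1}.

We have $|\psi'(u)|\leq K|u|^{p-2}$, and $|\psi''(u)|\leq K|u|^{p-3}$ for $u\neq0$. The second bound gives \eqref{e2} when $|c|\leq|u|/2$, and \eqref{e3} when $|u-\bar u|\leq(|u|\wedge|\bar u|)/2$. In the remaining cases, bound each term separately.

For the diffusion part of $J$, \eqref{e4} is clear. For the jump part, \eqref{e1} and \eqref{e2} give $|c||\nabla_c\Phi|+|u||\nabla_u\Phi|\leq K\Phi$. So, for small $\theta'$, changing one argument of $\Phi$ by at most $\theta'$ times its length multiplies $\Phi$ by at most $1+\theta$. If instead $|c'|>\theta'|c|$, then $\Phi(u,c+c')\leq K_\theta\Phi(u,c')$ by \eqref{e1}.
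\end{proof}

\begin{rem}\label{rem:str}
Let $u=x-\bar x$, $\Delta g=g_t(x)-g_t(\bar x)$ and
\[
Q_t(x,\bar x)=L|u|^2-pu\cdot(b_t(x)-b_t(\bar x)).
\]
Assumption A-\ref{A2} states that $(1+\eta)J(u;\Delta g)\leq|u|^{p-2}Q_t(x,\bar x)$. By Lemma \ref{lem:el} and A-\ref{A3}, for every $e\in\R^d$,
\begin{gather}
\tfrac p2(1+\eta)\|\Delta g\|^2\leq Q_t(x,\bar x)\leq K(1+|x|+|\bar x|)^\chi|u|^2,\label{s1}\\
J(e;\Delta g)\leq K(|e|+|u|)^{p-2}Q_t(x,\bar x).\label{s2}
\end{gather}
Define the dissipation $D_t(x)=\br x^2+|x\cdot b_t(x)|+\|g_t(x)\|^2$. Taking $\bar x=0$ in \eqref{s1} gives
\[
P:=K\br x^2-2x\cdot b_t(x)-\|g_t(x)\|^2\geq\tfrac\eta2\|g_t(x)\|^2 .
\]
Hence $D_t(x)\leq K(\br x^2+P)$. So, for some $c_0>0$,
\begin{gather}
2x\cdot b_t(x)+\|g_t(x)\|^2\leq K\br x^2-2c_0D_t(x),\label{s3}\\
|b_t(x)|\leq K\br x^{1+\chi},\qquad D_t(x)\leq K\br x^{2+\chi}.\label{s4}
\end{gather}
In particular, solutions of $\dot z=b_t(z)$ exist up to time $1$ and satisfy $\br{z_t}\leq K\br{z_s}$ for $t\geq s$.
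\end{rem}

The next lemma shows that a large drift forces a large dissipation.

\begin{lem}\label{lem:b}
We have $|b_t(x)|^2\leq K\br x^{\chi_*}D_t(x)$, where $\chi_*=\max\{\chi,2\chi/(1+\chi)\}\leq2\chi$.
\end{lem}
\begin{proof}
The map $A(x)=(L/p)x-b_t(x)+b_t(0)$ is monotone by \eqref{s1}, and $|A(x)|\leq K(1+|x|)^\chi|x|$. Put
\[
\varrho=1+|x|,\qquad H=\varrho^2+x\cdot A(x),\qquad r=(H/\varrho)^{1/(1+\chi)} .
\]
Then $\varrho^2\leq H\leq K\varrho^{2+\chi}$, so $1\leq\varrho^{1/(1+\chi)}\leq r\leq K\varrho$. If $A(x)\neq0$, monotonicity between $x$ and $\bar x=rA(x)/|A(x)|$ gives
\[
r|A(x)|\leq x\cdot A(x)+|A(\bar x)|(|x|+r)\leq H+Kr^{1+\chi}\varrho\leq KH .
\]
Thus $|A(x)|^2\leq KH\varrho r^{\chi-1}\leq KH\varrho^{\chi_*}$. Here we use the upper bound on $r$ if $\chi\geq1$, and the lower bound if $\chi<1$. Finally, $H\leq KD_t(x)$ and $|b_t(x)|\leq|A(x)|+K\br x$.
\end{proof}

We now localise. Let $\varepsilon\in(0,\varepsilon_0]$, where $\varepsilon_0\leq1$ is a small constant. \emph{In Lemmas \ref{lem:G} to \ref{lem:err}, the constants do not depend on $\varepsilon$.} Put
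\begin{gather*}
R=(\varepsilon n)^{1/\beta},\qquad S_t=\sup_{s\leq t}\,\br{x_s}\vee\br{y_s},\qquad \tau=\inf\{t:S_t>R\}\wedge1,\\
S=\sup_{t<\tau}S_t\quad(S=0\text{ if }\tau=0),\qquad\bar\tau=\lceil n\tau\rceil/n .
\end{gather*}
For $s\in I_k$ we have $\{s<\bar\tau\}=\{t_k<\tau\}\in\mathscr F_{t_k}$. On $\{\tau>0\}$,
\begin{equation}\label{eq:small}
S\geq1,\qquad hS^\chi\leq hS^\beta\leq\varepsilon .
\end{equation}
For $s\in I_k$, define
\begin{gather*}
\phi_s=y_{t_k}+\int_{t_k}^sb_r(v_r)dr-v_s,\qquad\mu_s=\int_{t_k}^s\hat g_r\,dW_r,\\
\lambda_s=\sup_{t_k\leq t\leq s}\Big|\int_{t_k}^tg_r(x_r)dW_r\Big|,\qquad\xi_{k+1}=\int_{I_k}\hat g_r\,dW_r .
\end{gather*}
Thus $y_s=v_s+\phi_s+\mu_s$.

\begin{rem}\label{rem:step}
On $\{t_k<\tau\}$, for $s\in I_k$,
\begin{equation}\label{eq:step}
\br{v_s}\leq2\br{y_{t_k}},\quad|\phi_s|\leq K\br{y_{t_k}},\quad\text{and }|\phi_s|\leq Kh\br{y_{t_k}}\text{ for {\rm(S)}}.
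\end{equation}
For {\rm(E)} this follows from \eqref{s4} and \eqref{eq:small}. For {\rm(S)}, suppose that $\br{v^i}\leq2\br{y_{t_k}}$ for all $i\leq j$. Then $|v^{j+1}-y_{t_k}|\leq Kh\br{y_{t_k}}^{1+\chi}\leq K\varepsilon\br{y_{t_k}}$, which completes an induction if $\varepsilon_0$ is small. Also $|\phi_s|\leq K(h/m_k)\br{y_{t_k}}^{1+\chi}$.

From the equations for $x$ and $y$, we further get $\lambda_s+|\mu_s|\leq KS$ for $s<\tau$, and $|\xi_j|\leq KS$ on $\{t_j<\tau\}$.
\end{rem}

Let $\theta,r>0$ be constants. We say that a progressively measurable process $a\geq0$ is \emph{of order $\theta S^r$} if, for all $k$,
\[
\int_{I_k}a_sds\leq K\theta S^r\qquad\text{and}\qquad E_k\int_{t_k}^1a_sds\leq K\theta E_kS^r .
\]
The following is a form of the Garsia--Neveu lemma, cf.\ \cite{LLP}.

\begin{lem}\label{lem:G}
If $a$ is of order $\theta S^r$ and $q\geq0$, then for all $k$,
\[
E_k\Big[S^q\int_{t_k}^1a_sds\Big]\leq K\theta E_kS^{q+r}.
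\]
\end{lem}
\begin{proof}
We may assume $q>0$. Let $\alpha=1+q/r$ and $A_t=\int_{t_k}^ta_sds$, which is bounded. Splitting at the next grid point shows that $E[A_1-A_t|\mathscr F_t]\leq K\theta E[S^r|\mathscr F_t]$ for every $t\geq t_k$. Therefore
\[
E_kA_1^\alpha=\alpha(\alpha-1)E_k\int_{t_k}^1(A_1-A_t)A_t^{\alpha-2}\one_{A_t>0}\,a_tdt\leq K\theta E_k[S^rA_1^{\alpha-1}].
\]
H\"older's inequality gives $E_kA_1^\alpha\leq K\theta^\alpha E_kS^{q+r}$. A second application of it gives the claim.
\end{proof}

\begin{lem}\label{lem:energy}
The processes $D_s(x_s)\one_{s<\tau}$, $D_s(v_s)\one_{s<\bar\tau}$ and $\|\hat g_s\|^2\one_{s<\bar\tau}$ are of order $S^2$. The process $(\lambda_s^2+|\mu_s|^2)\one_{s<\tau}$ is of order $hS^2$.
\end{lem}
\begin{proof}
For both schemes, $\int_{I_k}\|\hat g_s\|^2ds\leq\int_{I_k}\|g_s(v_s)\|^2ds$; for (S) this is Jensen's inequality. The bounds over single cells now follow from \eqref{s4}, \eqref{eq:small} and Remark \ref{rem:step}. For the conditional bounds we work on $\{t_k<\tau\}$.

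By It\^o's formula and \eqref{s3},
\[
0\leq E_k|x_\tau|^2\leq|x_{t_k}|^2+E_k\int_{t_k}^\tau\big(KS^2-2c_0D_s(x_s)\big)ds .
\]
This proves the claim for $D_s(x_s)$.

Next let $B=\int_{I_k}b_s(v_s)ds$, so that $y_{t_{k+1}}=y_{t_k}+B+\xi_{k+1}$. We have
\[
|y_{t_k}+B|^2=|y_{t_k}|^2+2\int_{I_k}(v_s+\phi_s)\cdot b_s(v_s)ds .
\]
It\^o's isometry and \eqref{s3} give
\begin{align*}
E_k|y_{t_{k+1}}|^2\leq{}&|y_{t_k}|^2+Kh\br{y_{t_k}}^2-2c_0E_k\int_{I_k}D_s(v_s)ds\\
&+2E_k\Big[\int_{I_k}\phi_s\cdot b_s(v_s)ds+B\cdot\xi_{k+1}\Big].
\end{align*}
For (S), $B$ is $\mathscr F_{t_k}$-measurable, so the last term is at most $Kh^2\br{y_{t_k}}^{2+\chi}\leq Kh\br{y_{t_k}}^2$. For (E), the last term equals $E_k[|B|^2+2B\cdot\xi_{k+1}]$, which is at most $E_k[K|B|^2+\frac{c_0}2|\xi_{k+1}|^2]$. By Lemma \ref{lem:b} and \eqref{eq:small},
\[
|B|^2\leq h\int_{I_k}|b_s(v_s)|^2ds\leq K\varepsilon\int_{I_k}D_s(v_s)ds .
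\]
For small $\varepsilon_0$, both schemes therefore satisfy
\[
c_0E_k\int_{I_k}D_s(v_s)ds\leq|y_{t_k}|^2-E_k|y_{t_{k+1}}|^2+Kh\br{y_{t_k}}^2 .
\]
Write this with $j$ in place of $k$, multiply by $\one_{t_j<\tau}$, apply $E_k$, and sum over $j\geq k$. The squares telescope to at most $|y_{t_k}|^2$. This proves the claims for $D_s(v_s)$ and $\hat g$.

Finally, Doob's inequality gives
\[
E_j\int_{I_j}(\lambda_s^2+|\mu_s|^2)\one_{s<\tau}ds\leq4hE_j\int_{I_j}\big(\|g_s(x_s)\|^2\one_{s<\tau}+\|\hat g_s\|^2\one_{s<\bar\tau}\big)ds .
\]
Summing over $j\geq k$ proves the last claim.
\end{proof}

For scheme (S) we must also control the variation of $g(v_s)$ within a cell. This is done by comparing $v$ with its time shifts.

\begin{lem}\label{lem:sub}
In case {\rm(c)}, the process given by $a_s=\one_{s<\bar\tau}\,n\int_{I_k}Q(v_s,v_r)dr$ for $s\in I_k$ is of order $hS^{2+\chi}$.
\end{lem}
\begin{proof}
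The process is adapted, because $v$ is $\mathscr F_{t_k}$-measurable on $I_k$. The bound over a single cell follows from \eqref{s1}. Fix $k$ and work on $\{t_k<\tau\}$. Since $Q$ is symmetric and non-negative,
\[
\int_{t_k}^1a_sds\leq2n\int_0^hT_\delta\,d\delta,\qquad T_\delta:=\int_{t_k}^{\bar\tau-\delta}Q(v_{s+\delta},v_s)ds .
\]
It suffices to prove $E_kT_\delta\leq KhE_kS^{2+\chi}$ for each $\delta\in(0,h)$. Below, sums run over $k<j<n$.

Let $B_s=\int_s^{s+\delta}b(v_r)dr$. Then $\dot B_s=b(v_{s+\delta})-b(v_s)$ almost everywhere, and
\[
v_{s+\delta}-v_s=B_s+\phi_s-\phi_{s+\delta}+\sum_j\xi_j\one_{[t_j-\delta,t_j)}(s).
\]
On the range of integration, $|B|\leq KhS^{1+\chi}$, $|\dot B|\leq KS^{1+\chi}$ and $|\phi|\leq KhS$. The term $B\cdot\dot B$ is an exact derivative, so its integral is bounded by $Kh^2S^{2+2\chi}\leq KhS^{2+\chi}$. The interval $[t_j-\delta,t_j)$ lies in the range of integration if $t_j<\tau$, and is disjoint from it otherwise. With $\Xi=\sum_j\one_{t_j<\tau}|\xi_j|^2$, we obtain
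\begin{equation}\label{eq:T}
T_\delta\leq KhS^{2+\chi}+Kh\,\Xi-p\sum_j\one_{t_j<\tau}\,\xi_j\cdot(B_{t_j}-B_{t_j-\delta}).
\end{equation}

Let $\hat v$ solve $\dot z=b(z)$ on $I_j$, starting from the $\mathscr F_{t_{j-1}}$-measurable point $y_{t_j}-\xi_j$. Put
\[
\Gamma_j=\one_{t_{j-1}<\tau}\Big(\int_{t_j}^{t_j+\delta}b(\hat v_r)dr-B_{t_j-\delta}\Big).
\]
This variable is $\mathscr F_{t_{j-1}}$-measurable, and $|\Gamma_j|\leq Kh\br{y_{t_{j-1}}}^{1+\chi}$. On $\{t_j<\tau\}$, for $r\in I_j$,
\[
v_r-\hat v_r=\xi_j-\phi_r+\int_{t_j}^r\big(b(v_s)-b(\hat v_s)\big)ds .
\]
Gronwall's lemma and \eqref{eq:small} give $|v_r-\hat v_r|\leq K(|\xi_j|+hS)$. Hence
\[
|B_{t_j}-B_{t_j-\delta}-\Gamma_j|\leq KhS^\chi(|\xi_j|+hS),
\]
and \eqref{eq:T} becomes
\[
T_\delta\leq KhS^{2+\chi}+KhS^\chi\Xi-p\sum_j\one_{t_j<\tau}\,\xi_j\cdot\Gamma_j .
\]

Consider the process that equals $n|\xi_j|^2\one_{t_j<\tau}$ on $I_j$, with $\xi_0=0$. It is of order $S^2$ by Remark \ref{rem:step}, It\^o's isometry and Lemma \ref{lem:energy}. So $E_k[S^\chi\Xi]\leq KE_kS^{2+\chi}$ by Lemma \ref{lem:G}.

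Finally, $E_k[\xi_j\cdot\Gamma_j]=0$, and at most one $j$ satisfies $t_{j-1}<\tau\leq t_j$. Therefore
\begin{align*}
-E_k\sum_j\one_{t_j<\tau}\,\xi_j\cdot\Gamma_j&=E_k\sum_j\one_{t_{j-1}<\tau\leq t_j}\,\xi_j\cdot\Gamma_j\\
&\leq KhE_k\Big[S^{2+\chi}+\sum_j\one_{t_{j-1}<\tau}\br{y_{t_{j-1}}}^\chi|\xi_j|^2\Big]\\
&\leq KhE_k\Big[S^{2+\chi}+S^\chi\int_{t_k}^{\bar\tau}\|\hat g_s\|^2ds\Big].
\end{align*}
By Lemmas \ref{lem:G} and \ref{lem:energy}, this is at most $KhE_kS^{2+\chi}$.
\end{proof}

\section{Proof of Main Results}
We use the standard maximal inequality for locally square integrable martingales (see \cite{LLP}), in the form
\begin{equation}\label{eq:max}
E\sup_{t\leq1}\Big|\int_0^tf_s\,dW_s\Big|\leq KE\Big(\int_0^1\|f_s\|^2ds\Big)^{1/2}.
\end{equation}
Let $e=x-y$ and $e^*=\sup_{t\leq\tau}|e_t|$. Theorem \ref{thm:upper} rests on the following estimate.

\begin{lem}\label{lem:err}
In each of the cases {\rm(a)} to {\rm(c)}, $E(e^*)^p\leq K_0\,h\,ES^{p+\beta}<\infty$.
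\end{lem}
\begin{proof}
For $s<\tau$, put
\begin{gather*}
u_s=x_s-v_s,\qquad\rho_s=\phi_s+\mu_s,\qquad f_s=g_s(v_s)-\hat g_s,\\
\Delta b_s=b_s(x_s)-b_s(v_s),\qquad\Delta g_s=g_s(x_s)-g_s(v_s),\\
J_s=J(e_s;\Delta g_s+f_s),\qquad G_s=\psi'(u_s)\Delta b_s .
\end{gather*}
Then $e=u-\rho$ and $de=\Delta b\,ds+(\Delta g+f)dW$. Moreover $|u|+|\rho|\leq KS$ and $|\Delta b|\leq KS^\chi|u|$.

\emph{Step 1: monotonicity at the pair $(x_s,v_s)$.} By \eqref{e2} and the symmetry of $\psi'$,
\[
\psi(e)\cdot\Delta b\leq\psi(u)\cdot\Delta b-G\cdot\rho+KS^{p-2+\chi}|\rho|^2 .
\]
Choose $\theta$ with $(1+\eta/2)(1+\theta)^2\leq1+\eta$. If $|\rho|\leq\theta'|u|$, then $J(e;\Delta g)\leq(1+\theta)J(u;\Delta g)$ by \eqref{e4}. Otherwise $J(e;\Delta g)\leq KS^{p-2+\chi}|\rho|^2$ by \eqref{s1} and \eqref{s2}. We combine this with the first part of \eqref{e4}, with A-\ref{A2}, and with $|u|^p\leq K|e|^p+KS^{p-2}|\rho|^2$. The result is
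\begin{multline}\label{eq:pt}
p\psi(e)\cdot\Delta b+(1+\tfrac\eta2)J_s\\
\leq K|e|^p+KS^{p-2+\chi}|\rho|^2+KJ(e;f)-pG\cdot\phi-pG\cdot\mu .
\end{multline}

\emph{Step 2: the term $G\cdot\mu$.} In case (b), set $\hat G=0$ and use
\[
|G\cdot\mu|\leq KS^\chi|u|^{p-1}|\mu|\leq K|u|^p+KS^{p-2+2\chi}|\mu|^2 .
\]
In cases (a) and (c), let $\hat x$ solve $\dot z=b_t(z)$ on $I_k$, starting from $x_{t_k}$. For $s\in I_k$, put
\[
\hat u_s=\hat x_s-v_s,\qquad\hat G_s=\one_{s<\bar\tau}\,\psi'(\hat u_s)\big(b_s(\hat x_s)-b_s(v_s)\big).
\]
Since $b$ is non-random, $\hat G_s$ is $\mathscr F_{t_k}$-measurable. Also $|\hat G_s|\leq KS^{p-1+\chi}$. For $s<\tau$, Gronwall's lemma and \eqref{eq:small} give $|x_s-\hat x_s|\leq K\lambda_s$. If $|u|\leq|\hat u|$, we write
\[
G-\hat G=(\psi'(u)-\psi'(\hat u))\Delta b+\psi'(\hat u)(b(x)-b(\hat x))
\]
and apply \eqref{e3}. Otherwise we exchange the roles of $x$ and $\hat x$. Either way, $|G-\hat G|\leq KS^{p-2+\chi}\lambda$.

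In all three cases, \eqref{eq:pt} now yields, for $s<\tau$,
\begin{equation}\label{eq:pt2}
p\psi(e_s)\cdot\Delta b_s+(1+\tfrac\eta2)J_s\leq K|e_s|^p+Kr_s-p\hat G_s\cdot\mu_s,
\end{equation}
where
\[
r_s=S^{p-2+\beta}(\lambda_s^2+|\mu_s|^2)+S^{p-2}|\phi_s|\big(S^\chi|\phi_s|+|\Delta b_s|\big)+J(e_s;f_s).
\]

\emph{Step 3: the remainders.} We claim that
\begin{equation}\label{eq:rem}
E\int_0^\tau r_sds+E\sup_{t\leq\tau}\Big|\int_0^t\hat G_s\cdot\mu_sds\Big|\leq KhES^{p+\beta}.
\end{equation}
The first term of $r$ is covered by Lemmas \ref{lem:G} and \ref{lem:energy}.

For (E) we have $f=0$ and $\int_{I_k}|\phi_s|^2ds\leq h^2\int_{I_k}|b_s(v_s)|^2ds$. Using $S^\chi\leq h^{-1}$ and Lemma \ref{lem:b}, we get
\begin{align*}
\int_0^\tau|\phi_s|\big(S^\chi|\phi_s|+|\Delta b_s|\big)ds&\leq\int_0^\tau\big(2h^{-1}|\phi_s|^2+h|\Delta b_s|^2\big)ds\\
&\leq KhS^\beta\Big(\int_0^{\bar\tau}D_s(v_s)ds+\int_0^\tau D_s(x_s)ds\Big).
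\end{align*}
Lemmas \ref{lem:G} and \ref{lem:energy} apply again.

For (S), the second term of $r$ is at most $KhS^{p+\chi}$ by \eqref{eq:step}. Since $J(e;\cdot)$ is convex, \eqref{s2} gives $J(e_s;f_s)\leq KS^{p-2}a_s$, with $a$ as in Lemma \ref{lem:sub}. That lemma and Lemma \ref{lem:G} bound its contribution.

For the supremum in \eqref{eq:rem}, let $\Gamma_s=\int_s^{t_{k+1}}\hat G_rdr$ for $s\in I_k$. This is $\mathscr F_{t_k}$-measurable and bounded by $KhS^{p-1+\chi}$. The process $\mu$ vanishes at the left end of each cell, and $\Gamma$ tends to zero at the right end. Integration by parts on each cell therefore gives
\[
\int_0^t\hat G_s\cdot\mu_sds=\int_0^t\Gamma_s\cdot\hat g_s\,dW_s-\Gamma_t\cdot\mu_t\qquad(t<1).
\]
The left side is continuous, so it suffices to consider $t<\tau$. There $|\Gamma_t\cdot\mu_t|\leq KhS^{p+\chi}$. By \eqref{eq:max}, the expected supremum of the stochastic integral is at most
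\[
KhE\Big[S^{p-1+\chi}\Big(\int_0^{\bar\tau}\|\hat g_s\|^2ds\Big)^{1/2}\Big]\leq KhE\Big[S^{p+\chi}+S^{p-2+\chi}\int_0^{\bar\tau}\|\hat g_s\|^2ds\Big].
\]
Lemmas \ref{lem:G} and \ref{lem:energy} complete the proof of \eqref{eq:rem}.

\emph{Step 4: It\^o's formula.} Write $J_s=J^c_s+J^d_s$ for the diffusion and jump parts of $J_s$. For $t\leq\tau$,
\begin{equation}\label{eq:ito}
|e_t|^p\leq\int_0^t\big(p\psi(e_s)\cdot\Delta b_s+J^c_s\big)ds+\mathcal N_t+\mathcal P_t .
\end{equation}
Here $\mathcal N_t=p\int_0^t\psi(e_s)\cdot(\Delta g_s+f_s)dW_s$. The process $\mathcal P$ is the increasing sum of the terms $\Phi(e_{s-},e_s-e_{s-})$, and its compensator is $\int_0^tJ^d_sds$. The quantities $e$, $\Delta b$, $\|\Delta g+f\|$ and $J_s$ are bounded before $\tau$. Hence $\mathcal N_{\cdot\wedge\tau}$ is a square integrable martingale and $E(e^*)^p<\infty$.

Take expectations in \eqref{eq:ito} and use \eqref{eq:pt2} and \eqref{eq:rem}. This gives
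\[
E|e_{t\wedge\tau}|^p+\frac\eta2E\int_0^{t\wedge\tau}J_sds\leq K\int_0^tE|e_{s\wedge\tau}|^pds+KhES^{p+\beta}.
\]
By Gronwall's lemma, the left side is at most $KhES^{p+\beta}$. The same bound then holds for $E\mathcal P_\tau$. Since $|e_s|^{p-2}\|\Delta g_s+f_s\|^2\leq J_s$, inequality \eqref{eq:max} gives
\[
E\sup_{t\leq\tau}|\mathcal N_t|\leq KE\Big[(e^*)^{p/2}\Big(\int_0^\tau J_sds\Big)^{1/2}\Big]\leq\tfrac12E(e^*)^p+KhES^{p+\beta}.
\]
To finish, take the supremum in \eqref{eq:ito}, use \eqref{eq:pt2} and \eqref{eq:rem} once more, and absorb $\frac12E(e^*)^p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
Write $\Theta=\Theta_{n,\beta}$. We have $S\leq R$ and $S\leq S_\tau\leq x^*+e^*$. If $e^*\leq x^*$, then $S\leq2(x^*\wedge R)$. Otherwise $S\leq2e^*$, and we use $hS^\beta\leq\varepsilon$. In both cases,
\[
hS^{p+\beta}\leq2^{p+\beta}\Theta(x^*)+2^p\varepsilon(e^*)^p .
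\]
Now fix $\varepsilon\leq\varepsilon_0$ so that $2^p\varepsilon K_0\leq1/2$. Lemma \ref{lem:err} gives $E(e^*)^p\leq KE\Theta(x^*)$.

On $\{\tau=1\}$ we have $x^n=y$ almost surely, because $R\leq n^{1/\beta}$ and there is no jump at time $1$. So the error equals $e^*$ on this event.

On $\{\tau<1\}$ we have $R\leq S_\tau\leq x^*+e^*$, and the error is at most $x^*+n^{1/\beta}\leq x^*+KR$. If $x^*\geq R/2$, its $p$-th power is at most $K(x^*)^p\leq K\Theta(x^*)$. If $x^*<R/2$, then $e^*\geq R/2$, and the error is at most $Ke^*$. Altogether,
\[
\sup_t|x_t-x^n_t|^p\leq K(e^*)^p+K\Theta(x^*),
\]
and the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
We have $E\Theta_{n,\beta}(x^*)=\int_0^\infty\Theta_{n,\beta}'(r)P(x^*>r)dr$. This is at most
\[
\frac Kn\Big(1+\int_1^{n^{1/\beta}}r^{p+\beta-p_0-1}dr\Big)+K\int_{n^{1/\beta}}^\infty r^{p-p_0-1}dr,
\]
which gives \eqref{eq:rates}.

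Under A-\ref{A4}, let $\zeta=\inf\{t:|x_t|>r\}\wedge1$. It\^o's formula for $|x|^{p_0}$, localisation and Gronwall's lemma give $E|x_\zeta|^{p_0}\leq K$, uniformly in $r$. Hence
\[
P(x^*>2r)\leq P(M>r)+P(|x_\zeta|\geq r)\leq Kr^{-p_0}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
\emph{Step 1: the assumptions.} The compensator of $\ell$ only adds a constant to the drift, so A-\ref{A1} and A-\ref{A3} are clear. For two points $(U,V)$ and $(\bar U,\bar V)$ with difference $u$, put $a=U^+\vee\bar U^+$ and $\Delta=|U^+-\bar U^+|\leq|u|$. The differences of the coefficients satisfy
\[
u\cdot\Delta b\leq-\Lambda a^\chi\Delta^2,\qquad|\Delta\sigma|\leq(1+\chi/2)a^{\chi/2}\Delta,\qquad|\Delta\gamma(z)|\leq\Delta\one_{z\leq a}.
\]
The last bound concerns the marks of $N'$; on the marks of $\ell$, $\Delta\gamma=0$. In both cases $\varpi([0,a])\leq1+a^\chi$. By \eqref{e1}, $J(u;\Delta g)\leq K|u|^{p-2}(1+a^\chi)\Delta^2$, with $K$ independent of $\Lambda$. So A-\ref{A2} holds with $\eta=1$ when $\Lambda$ is large.

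\emph{Step 2: resampling.} Fix a partition with cells $I_k$ of lengths $h_k$. Let $\mathscr G$ be generated by the observed variables and the whole path of $\ell$. Then $U$ is $\mathscr G$-measurable and $0\leq U\leq\ell_1$. Only the finitely many points $(\theta_i,z_i)$ of $N'$ with $z_i\leq\ell_1$ affect $V$. Given $\mathscr G$, their marks and cells are known. Their times are independent and uniform in their cells, and are independent of the Brownian bridges on the cells.

Resample the times and the bridges to obtain a conditionally independent copy $V_1'$ of $V_1$. For every $\mathscr G$-measurable $F$,
\[
E|V_1-V_1'|^p\leq2^pE|x_1-F|^p .
\]
Given $\mathscr G$, the difference $V_1-V_1'$ is a sum of independent symmetric variables. These are the terms $(U_{\theta_i}-z_i)^+-(U_{\theta_i'}-z_i)^+$ and a centred Gaussian variable with variance
\[
\Sigma=\sum_kh_k^{-1}\iint_{I_k^2}\big|U_s^{1+\chi/2}-U_t^{1+\chi/2}\big|^2ds\,dt .
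\]
For $p\geq2$ we have $|\alpha+\alpha'|^p+|\alpha-\alpha'|^p\geq2|\alpha|^p+2|\alpha'|^p$. So the $p$-th moment of such a sum is at least the sum of the $p$-th moments. Averaging over $N'$, we obtain $2^pE|x_1-F|^p\geq E\Sigma^{p/2}+E\Sigma'$, where
\[
\Sigma'=\sum_kh_k^{-1}\iint_{I_k^2}\int\big|(U_s-z)^+-(U_t-z)^+\big|^p\varpi(dz)\,ds\,dt .
\]

The cells with $h_k\geq1/(2n)$ have total length at least $1/2$. Consider the event that $\ell$ has exactly one jump in $[0,1]$, and that this jump lies in the middle third of such a cell. It has probability at least $1/(6e)$. Given this event, the jump size $r$ has law $\pi$.

On this event $U=0$ on the first third of the cell. After the jump $\dot U\geq-\Lambda r^{1+\chi}$. So $U\geq r/2$ on a subinterval of the same cell of length
\[
T=\min\{1/(6n),\,r^{-\chi}/(2\Lambda)\}\geq c\,r^{-\chi}\min\{1,r^\chi/n\}.
\]
Consequently,
\[
\Sigma\geq\tfrac13T(r/2)^{2+\chi},\qquad\Sigma'\geq\tfrac13T(r/4)^p\,\varpi([0,r/4]).
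\]
In (ii) this gives $\Sigma\geq cr^2\min\{1,r^\chi/n\}$ and $\Sigma'\geq cr^{p-\chi}/n$, which proves the claim. In (i) it gives $\Sigma'\geq c\Theta_{n,\chi}(r)$, and hence
\begin{equation}\label{eq:low}
\mathcal E_n\geq c\int\Theta_{n,\chi}\,d\pi .
\end{equation}

\emph{Step 3: the size of $x^*$.} Let $q\geq2$. Since $U\leq\ell_1$ and $\Lambda\int_0^1U_s^{1+\chi}ds\leq\ell_1$, we have $\int_0^1(U_s^q+U_s^{q+\chi})ds\leq K\ell_1^q$. Kunita's inequality \cite[Theorem 4.4.23]{App} and Burkholder's inequality, applied conditionally on $\ell$, give
\begin{align*}
E\big[\sup_t|V_t|^q\,\big|\,\ell\big]&\leq K\Big(\int_0^1(U_s^2+U_s^{2+\chi})ds\Big)^{q/2}+K\int_0^1(U_s^q+U_s^{q+\chi})ds\\
&\leq K\ell_1^q .
\end{align*}
Let $r_1,\dots,r_{\mathsf N}$ be the jumps of $\ell$, and put $\bar r=\max\{1,r_1,\dots,r_{\mathsf N}\}$. Then $E[(x^*/\bar r)^q|\ell]\leq K(1+\mathsf N)^q$.

Let $\Psi\geq0$ be non-decreasing, with $\Psi(\alpha r)\leq\alpha^q\Psi(r)$ for $\alpha\geq1$. Then $\Psi(x^*)\leq(1+(x^*/\bar r)^q)\Psi(\bar r)$, and so
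\[
E\Psi(x^*)\leq KE\Big[(1+\mathsf N)^q\Big(\Psi(1)+\sum_i\Psi(r_i)\Big)\Big]\leq K\int\Psi\,d\pi,
\]
with $K$ independent of $\Psi$. The choice $\Psi=\Theta_{n,\chi}$, $q=p+\chi$, together with \eqref{eq:low}, proves the first claim of (i).

For the Pareto law, the choice $\Psi(r)=\min\{1,(r/r_0)^q\}$ with $q>p_0$ gives $P(x^*>r_0)\leq Kr_0^{-p_0}$. The integral in \eqref{eq:low} then has the order in \eqref{eq:rates}, by the computation in the proof of Corollary \ref{cor}. That corollary, in case (c), supplies the matching upper bound.
\end{proof}

\section{Examples}
In both examples $p=2$, $x_0$ is deterministic, and $\int|z|^q\nu(dz)<\infty$ for all $q\geq2$. We use scheme (E).

\subsection*{Example 1}
The test equation of \cite{KS} is
\[
dx_t=(x_t-x_t^3)dt+x_t^2dw_t+x_t\int_\R z\,\tilde N(dt,dz).
\]
Here $\chi=2$. Assumption A-\ref{A2} holds with $\eta=1/2$, because $\frac34(x+\bar x)^2\leq x^2+x\bar x+\bar x^2$. Assumption A-\ref{A4} holds with $p_0=3$ and with no larger value. The bound \eqref{eq:KS} needs $p_0>4$, so it does not apply. Corollary \ref{cor} gives $E\sup_t|x_t-x^n_t|^2\leq Kn^{-1/2}$.

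\subsection*{Example 2}
Consider the $3/2$ model with jumps,
\[
dx_t=ax_t(\theta-|x_t|)dt+\varsigma|x_t|^{3/2}dw_t+x_t\int_\R z\,\tilde N(dt,dz),
\]
for which $\chi=1$. For $x>\bar x$, put $u=x-\bar x$ and $\mathcal I=\int_{\bar x}^x|r|dr$. Then
\[
u(b(x)-b(\bar x))=a\theta u^2-2au\,\mathcal I,\qquad|\sigma(x)-\sigma(\bar x)|^2\leq\tfrac94\varsigma^2u\,\mathcal I .
\]
So A-\ref{A2} holds if $a>\frac9{16}\varsigma^2$, and A-\ref{A4} then holds with $p_0=1+2a/\varsigma^2$. By Corollary \ref{cor},
\[
E\sup_t|x_t-x^n_t|^2\leq K
\begin{cases}
n^{-1},&a>\varsigma^2,\\
n^{-1}\log(n+1),&a=\varsigma^2,\\
n^{1-2a/\varsigma^2},&\frac9{16}\varsigma^2<a<\varsigma^2 .
\end{cases}
\]
For comparison, the rate $n^{-1}$ in \cite{S} requires $a\geq\frac52\varsigma^2$ and no jumps, and has the supremum outside the expectation.

\end{document}
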